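# Limit Theorems for Initiator Quantum Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Full configuration interaction quantum Monte Carlo approximates the ground state of a very large symmetric matrix by a population of signed walkers that spawn, die and annihilate. Large calculations depend on the initiator rule, which forbids lightly populated sites to spawn onto empty ones. The rule is biased, and its success with populations far smaller than the dimension has rested on numerical evidence. We prove that the algorithm with real weights converges for every real symmetric matrix with a spectral gap, whatever the signs of its entries, provided the initiator threshold is large enough and the time step small enough. The number of walkers needed is polynomial in the accuracy, the gap, the initial overlap, the off-diagonal norm and the sparsity of the ground state, and it does not depend on the dimension. The bounds hold over exponentially long times. Sparsity is necessary, and without the initiator rule the result is false. The proof adapts the carré du champ analysis of cloning algorithms to signed populations.

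## 1. Introduction

Full configuration interaction quantum Monte Carlo (FCIQMC) was introduced in [1] to compute ground states of many-fermion Hamiltonians. It is a cloning algorithm in which walkers carry signs, and walkers of opposite sign cancel when they meet. If they meet too rarely, noise grows faster than the ground state, and this sign problem forces very large populations [2]. The initiator rule of Cleland, Booth and Alavi [3] suppresses the noise by allowing only heavily populated sites to spawn onto empty ones. It has made possible calculations in spaces of dimension $10^{108}$ [4]. Versions with real weights [5, 6] are standard in current software [7, 8].

The mathematical theory has not kept pace. For positive weights, Feynman–Kac methods give time-uniform error bounds [9, 10, 11]. Lim and Weare [12] placed FCIQMC among randomized iterations for linear algebra and obtained error bounds under stability hypotheses on the iteration. For general signs, the closest result is due to Lu and Wang [13]. It treats unbiased versions of the algorithm, and the population it requires grows exponentially with the simulated time. Weare and Webber [14] analysed a related method for linear systems under a contraction condition in $\ell^1$, and noted that the success of such methods on eigenvalue problems still lacks a complete explanation. For the initiator rule we know of no convergence result beyond the observation that it is inactive when every site is occupied. It has remained open whether the rule removes the sign problem, and what then determines the number of walkers.

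In this paper we answer both questions for sufficiently large thresholds. Let $h$ bound the off-diagonal column sums, let $\Delta$ be the gap and $\gamma$ the initial overlap, and put $\kappa=h/(\gamma^2\Delta)$. With a threshold of order $\kappa$, accuracy $\eta$ is maintained by $O(\kappa^6s/\eta^2)$ walkers, where $s$ measures the sparsity of the ground state. No assumption is made on signs. A guarantee in terms of sparsity is known for the deterministic truncated power method [15], which forms exact matrix–vector products and keeps the largest entries. FCIQMC does neither.

We follow the strategy of Angeli, Grosskinsky and Johansen [11], which builds on [10]. They control a cloning scheme through its mean evolution, its carré du champ and the size of its jumps, and combine these with asymptotic stability. For positive populations the carré du champ is always of order $1/N$. For signed populations it can be as large as the signal. Three observations show that the initiator rule prevents this:

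- The discarded term is orthogonal to the current vector, so the Dirichlet form is unchanged.
- The variance created by rounding can be charged to the occupation of new sites.
- Only initiators occupy new sites, and their total weight is controlled by the squared error divided by the threshold.

Section 2 fixes the setting. Section 3 defines the algorithm, states the main theorem and gives a counterexample for the algorithm without the rule. The theorem is proved in Section 4 and applied to energy estimators in Section 5. Section 6 discusses its limitations.

## 2. Mathematical Setting

### 2.1. Hamiltonians and asymptotic stability

Let $I$ be a finite set of sites. We write $\|\cdot\|$ for the Euclidean norm on $\mathbb R^I$ and for the corresponding operator norm. For $K\subset I$, the vector $x_K$ agrees with $x$ on $K$ and vanishes elsewhere. The letters $c,C$ denote positive absolute constants, which may change from line to line.

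Let $H$ be a real symmetric matrix on $I$, and let $V$ be its off-diagonal part.

**Assumption 2.1** (Asymptotic stability). The lowest eigenvalue $E_0$ of $H$ has a unit eigenvector $v$, and $L:=H-E_0$ satisfies $\langle x,Lx\rangle\ge\Delta\|x\|^2$ for all $x\perp v$, where $\Delta>0$.

Walkers propose moves from a probability kernel $p(i\mid j)$. We fix $h\ge\Delta$ such that
$$|V_{ij}|\le h\,p(i\mid j)\qquad\text{for all }i,j. \tag{2.1}$$
Then the absolute row and column sums of $V$ are at most $h$, and so is $\|V\|$. If $p(i\mid j)$ is proportional to $|V_{ij}|$, any $h\ge\Delta$ that bounds the column sums will do. For a Hamiltonian written as a sum of fermionic monomials, $h$ can be taken to be the sum of the moduli of the coefficients. This is typically polynomial in the number of orbitals, while $|I|$ is exponential.

We measure the error by the squared sine of the angle to $v$,
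$$g(x):=\min_{\alpha\in\mathbb R}\|v-\alpha x\|^2 .$$
For $x\neq0$ the minimizer is $\alpha(x)=\langle v,x\rangle/\|x\|^2$, and $g(x)=1-\langle v,x\rangle^2/\|x\|^2$. Assumption 2.1 gives
$$\mathcal E(x):=\frac{\langle x,Lx\rangle}{\|x\|^2}\ge\Delta\,g(x). \tag{2.2}$$

**Lemma 2.2.** *Let $x\ne0$ have support $O$, and let $\alpha=\alpha(x)$. Then $|\alpha|\le1/\|x\|$, $\|v_{O^c}\|^2\le g(x)$, and for every $\xi$,*
$$g(x+\xi)\le g(x)-2\alpha\langle v-\alpha x,\xi\rangle+\alpha^2\|\xi\|^2. \tag{2.3}$$

*Proof.* The first bound is the Cauchy–Schwarz inequality. The second holds because $v-\alpha x=v$ on $O^c$. The right side of (2.3) equals $\|v-\alpha(x+\xi)\|^2$. ∎

### 2.2. Sparsity of the ground state

For $k\ge1$ and $\tau>0$, define
$$\sigma_k:=\min_{|K|\le k}\|v_{K^c}\|,\qquad \omega(\tau):=\sum_i|v_i|\min(|v_i|,\tau).$$
Thus $\sigma_k$ is the error of the best approximation of $v$ with $k$ entries.

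**Lemma 2.3.** *For $\tau\le1$ and every $k$,*
$$\tau\le\omega(\tau)\le\min\big(\tau\|v\|_1,\ \sigma_k^2+\tau\sqrt k\big).$$

*Proof.* The lower bound follows from $\min(|v_i|,\tau)\ge\tau|v_i|$. For the upper bounds, estimate the minimum by $\tau$ on all of $I$, or by $\tau$ on an optimal set $K$ and by $|v_i|$ off it. ∎

## 3. Interacting Particle Approximations

### 3.1. The initiator algorithm

A *configuration* is a vector whose nonzero entries have modulus at least $1$. Its number of walkers is $\|x\|_1$, and its set of occupied sites is its support $O=O(x)$.

The parameters are a time step $\varepsilon$, a threshold $n_a$ and a scale $R$. Sites with $|x_j|>n_a$ are *initiators*. We write $x=x^++x^-$, where $x^+$ is the restriction of $x$ to the initiators. The shift $S_t\in\mathbb R$ may be any measurable function of the history up to step $t$.

Given $X_t=x$ and $S_t=S$, the configuration $X_{t+1}=x'$ is produced as follows.

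1. **Spawning.** Each $j\in O$ makes $n_j=\lceil|x_j|\rceil$ attempts, and all attempts are independent. An attempt draws $i$ from $p(\cdot\mid j)$ and deposits $-\varepsilon V_{ij}x_j/(n_jp(i\mid j))$ at $i$.
2. **Initiator rule.** The deposit is discarded if $j$ is not an initiator and $i\notin O$.
3. **Death and annihilation.** Let $z_i$ be $(1-\varepsilon(H_{ii}-S))x_i$ plus the accepted deposits at $i$.
4. **Population control.** Let $w$ be the positive multiple of $z$ closest to $z$ with $R\le\|w\|\le2R$. If $z=0$, put $w=0$.
5. **Rounding.** If $|w_i|\ge1$, put $x'_i=w_i$. Otherwise, independently over $i$, put $x_i'=\operatorname{sgn}(w_i)$ with probability $|w_i|$, and $x'_i=0$ with the remaining probability.

Step 4 is a safeguard. It does nothing while the shift keeps $\|z\|$ in $[R,2R]$, and it lets us treat all shift rules at once.

Let $Z_r\in\mathbb R^I$ be the accepted deposit of attempt $r$, and let $\zeta=\sum_r(Z_r-\mathbb EZ_r)$. In statements about a single step, expectations are conditional on the past.

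**Lemma 3.1.** *The $Z_r$ are independent and $\|Z_r\|_1\le\varepsilon h$. Moreover $z=y+\zeta$, where*
$$y=x-\varepsilon(H-S)x+\varepsilon d,\qquad d:=(Vx^-)_{O^c}. \tag{3.1}$$
*For every $f\in\mathbb R^I$ and $i\notin O$,*
$$\mathbb E\|\zeta\|^2\le\varepsilon^2h^2\|x\|_1,\qquad \sum_r\mathbb E\langle f,Z_r\rangle^2\le\varepsilon^2h^2\|x\|\,\|f\|^2, \tag{3.2}$$
$$\sum_r\mathbb E|Z_r(i)|=\varepsilon\sum_j|V_{ij}|\,|x_j^+|. \tag{3.3}$$

*Proof.* The bound on $Z_r$ follows from (2.1). Before the initiator rule is applied, the deposits from $j$ to $i$ have total mean $-\varepsilon V_{ij}x_j$ and total mean modulus $\varepsilon|V_{ij}||x_j|$. This gives (3.1) and (3.3). It also gives
$$\sum_r\mathbb EZ_r(i)^2\le\varepsilon^2h\sum_j|V_{ij}||x_j|.$$
Summing over $i$ proves the first part of (3.2). The second part follows because the right side is at most $\varepsilon^2h^2\|x\|$ and each $Z_r$ has at most one nonzero entry. ∎

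### 3.2. A general convergence result

Fix $\gamma\in(0,1]$ and put
$$\kappa:=\frac{h}{\gamma^2\Delta}\ge1,\qquad \delta:=\varepsilon\gamma^2\Delta=\frac{\varepsilon h}{\kappa}.$$

**Assumption 3.2.** For a constant $C_0$ and some $\eta>0$, the parameters satisfy
$$n_a\ge C_0\kappa,\qquad \varepsilon h\le\frac1{C_0\kappa},\qquad \varepsilon\|H-S_t\|\le\frac15\ \text{ for all }t, \tag{3.4}$$
$$\kappa^2\,\omega(n_a/R)\le\eta^2\le\gamma^2/C_0. \tag{3.5}$$
The initial configuration is deterministic and satisfies
$$R\le\|X_0\|\le2R,\qquad g(X_0)\le1-\gamma^2,\qquad |O(X_0)|\le\gamma^2R^2/160. \tag{3.6}$$

*Remark.* Condition (3.5) holds for all large $R$. Since $\omega(\tau)=1$ for $\tau\ge1$, it forces $R>n_a$, and Lemma 2.3 then gives $1/R\le\gamma^2/C_0$. So for $C_0\ge160$, condition (3.6) holds for the usual choice $X_0=Re_o$, where $o$ is a reference site with $|v_o|\ge\gamma$.

**Theorem 3.3.** *There is an absolute constant $C_0$ with the following property. Under Assumptions 2.1 and 3.2 there is a stopping time $\vartheta$ such that, for all $t\ge0$ and $u\ge0$,*
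$$\mathbb P(\vartheta\le t)\le(1+\delta t)\exp\Big(-\frac{\gamma^2R}{4n_a}\Big), \tag{3.7}$$
$$\mathbb P\big(g(X_t)>e^{-c\delta t}+C\eta^2+u,\ t<\vartheta\big)\le e^{-uR/n_a}, \tag{3.8}$$
$$\|X_t\|_1\le\min\big\{9R^2,\ CR^2(g(X_t)+\eta^2)\big\}\quad\text{on }\{t<\vartheta\}. \tag{3.9}$$
*In particular, for every $p\ge2$ and $t\le T_*:=\delta^{-1}\exp(\gamma^2R/(8n_a))$,*
$$\mathbb E\big[g(X_t)^{p/2}\big]^{1/p}\le e^{-c\delta t}+C\sqrt p\,\eta. \tag{3.10}$$

The dimension does not appear in these bounds, and the diagonal of $H$ restricts only the time step. In terms of the imaginary time $\varepsilon t$, the bounds are uniform as $\varepsilon\to0$. The proof is given in Section 4.

**Corollary 3.4.** *Let $\eta^2\le\gamma^2/C_0$. Let $s$ be the smaller of $\|v\|_1^2$ and the least $k$ with $\sigma_k\le\eta/(2\kappa)$. Choose*
$$n_a=C_0\kappa,\qquad R=2\kappa^2n_a\sqrt s/\eta^2,$$
*and suppose that Assumption 2.1, (3.4) and (3.6) hold. Then for $C\delta^{-1}\log(1/\eta)\le t\le T_*$,*
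$$\mathbb E\,g(X_t)\le C\eta^2,\qquad \mathbb E\big[\|X_t\|_1;\ t<\vartheta\big]\le C\kappa^6s/\eta^2.$$

*Proof.* Lemma 2.3 gives $\kappa^2\omega(n_a/R)\le\eta^2/4+\eta^2/2$, so (3.5) holds. Apply (3.10) with $p=2$, and then (3.9). ∎

*Remark.* A configuration with at most $N$ walkers occupies at most $N$ sites, so Lemma 2.2 gives $g\ge\sigma_N^2$. Consider a family of problems in which $\kappa$ is polynomially bounded. The algorithm reaches every inverse polynomial accuracy with polynomially many walkers *if and only if* the ground states have polynomially sparse approximations of every such accuracy.

*Remark.* For bounded $\kappa$ and $\|v\|_1$, Corollary 3.4 gives $g=O(1/N)$ with $N$ walkers. This order is optimal. Let $v$ have $2N$ entries equal to $1/(2N)$ and one entry equal to $(1-1/(2N))^{1/2}$, and take $H=\mathrm{Id}-vv^{\mathsf T}$. Then $\|v\|_1\le2$, we may take $h=2$, $\Delta=1$ and $\gamma^2=1/2$, and $\sigma_N^2\ge1/(4N)$.

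### 3.3. The algorithm without the initiator rule

Setting $n_a=0$ switches the rule off. The following example is a rigorous instance of the noise growth described in [2].

Let $h\ge4$, let $n\ge(h+1)^2$ be a power of two, and let $W$ be the symmetric Sylvester–Hadamard matrix of order $n$. Put $B=\{1,\dots,n\}$ and $I=\{0\}\cup B$. Row and column $0$ of $H$ vanish, and
$$H_{ii}=2,\qquad H_{ij}=\frac{hW_{ij}}{n-1},\qquad p(i\mid j)=\frac1{n-1}\qquad(i,j\in B,\ i\ne j).$$
Attempts from site $0$ deposit nothing and are ignored. Since $\|V\|\le h(\sqrt n+1)/(n-1)\le1$, we have $v=e_0$ and may take $\Delta=1$. Choose
$$S_t=0,\qquad \varepsilon=\frac1{2C_0h^2},\qquad R\ge16C_0^2h^3,\qquad X_0=R(e_0+e_1).$$
With $n_a=2C_0h$, Theorem 3.3 applies for every $n$, with $\gamma^2=1/2$ and $\eta^2=8C_0h^3/R$.

**Proposition 3.5.** *In this example take $n_a=0$ instead, and let $T=\lceil4\log(400R)/(\varepsilon h)\rceil$. Then*
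$$\mathbb P\Big(\max_{t\le T}g(X_t)<\frac9{10}\Big)\le\frac{40}{\varepsilon hR}+\frac{10^4\,TR^4}{n-1}.$$

In high dimension, the algorithm without the rule therefore needs $R$ exponential in $h$ to keep its overlap for one unit of imaginary time.

*Proof.* We always have $|X_t(0)|\le2R$. So while $g(X_t)<9/10$, we have $\|X_t\|_1\le\|X_t\|^2\le40R^2$, and there are at most $80R^2$ attempts. Say that a *collision* occurs if an attempt lands on an occupied site or on the target of another attempt. In such a step a collision has probability at most $10^4R^4/(n-1)$.

Consider a step without collision from a configuration $x$ with $g(x)<9/10$ and $x_0>0$. Then
$$z_0=x_0,\qquad \|z_B\|_1=\Lambda\|x_B\|_1,\qquad \|z\|^2\le\|x\|^2+\varepsilon^2h^2\|x\|_1\le2\|x\|^2,$$
where $\Lambda=1+\varepsilon(h-2)\ge1+\varepsilon h/2$. Hence $x_0'=w_0\ge R/5$.

Put $Y_t=\|(X_t)_B\|_1/X_t(0)$. Rounding preserves the mean of $\|w_B\|_1$ and has variance at most $\|w_B\|_1$. So, conditionally on the attempts in such a step, $Y_{t+1}$ has mean $\Lambda Y_t$ and variance at most $5\Lambda Y_t/R$.

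Let $M_t=\Lambda^{-t}Y_t$, frozen just before the first collision or at the first time that $g\ge9/10$. This is a martingale with $M_0=1$, and
$$\operatorname{Var}M_T\le\frac5R\sum_{t\ge1}\Lambda^{-t}\le\frac{10}{\varepsilon hR}.$$
If there is no collision and $g<9/10$ up to time $T$, then $Y_T\le200R$. Since $\Lambda^T>400R$, this forces $M_T<1/2$. Chebyshev's inequality and a union bound for the collisions complete the proof. ∎

## 4. Proof of Theorem 3.3

Throughout this section Assumptions 2.1 and 3.2 hold, with $C_0\ge1100$. The constants $c,C$ do not depend on $C_0$, which is fixed at the end. Write
$$\tau=\frac{n_a}R,\qquad \lambda=\frac1\tau,\qquad \omega=\omega(\tau).$$
We will repeatedly use $R\ge1$, $\lambda\le R/1100$, $\varepsilon h\le1/1100$ and $\lambda\omega\ge1$.

To absorb the variance of rounding, we add to the error a charge for each occupied site:
$$b_i:=\frac{20(1+\lambda v_i^2)}{R^2},\qquad b(x):=\sum_{i\in O(x)}b_i,\qquad F(x):=g(x)+b(x).$$
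Let $\mathcal G$ be the set of configurations with
$$R/2\le\|x\|\le3R\qquad\text{and}\qquad F(x)<1-\gamma^2/2.$$
Put $U=F$ on $\mathcal G$ and $U=1-\gamma^2/2$ elsewhere, and let $\vartheta=\inf\{t:X_t\notin\mathcal G\}$.

The proof has three parts. Lemmas 4.1 and 4.2 control the mean evolution. Lemmas 4.3 and 4.4 control the fluctuations due to rounding and spawning. Lemma 4.5 combines them into a drift inequality for $e^{\lambda U}$. In all five lemmas, $x\in\mathcal G$, $O=O(x)$ and $g=g(x)$.

### 4.1. Properties of the mean evolution

**Lemma 4.1.** *We have*
$$\|x^+\|_1\le\frac{CR^2(g+\omega)}{n_a},\qquad \|x\|_1\le CR^2(g+\omega),\qquad U(x)\le C(g+\omega), \tag{4.1}$$
$$\|d\|\le4hR(\sqrt g+\sqrt\omega),\qquad |\langle v,d\rangle|\le5hR\sqrt\omega\,(\sqrt g+\sqrt\omega). \tag{4.2}$$

*Proof.* Let $K=\{i:|v_i|>\tau\}$, so that $\omega=\tau\|v_K\|_1+\|v_{K^c}\|^2$. Then
$$\|v_{K^c}\|\le\sqrt\omega,\qquad n_a\|v_K\|_1\le R\omega,\qquad n_a\sqrt{|K|}\le R\sqrt\omega.$$
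The components of $x$ along $v$ and orthogonal to $v$ have norms at most $3R$ and $3R\sqrt g$. Therefore
$$\|x_{K^c}\|\le3R(\sqrt\omega+\sqrt g),\qquad \|x_K\|_1\le\frac{3R^2}{n_a}\big(\omega+\sqrt{\omega g}\big).$$
At an initiator $|x_i|\le x_i^2/n_a$, and at every site $|x_i|\le x_i^2$. Using these inequalities on $K^c$ gives the first two bounds in (4.1). The third follows from
$$b(x)\le\frac{20\|x\|_1}{R^2}+\frac{20\lambda}{R^2},\qquad \frac{\lambda}{R^2}\le\tau\le\omega.$$

Next,
$$\|x^-\|\le n_a\sqrt{|K|}+\|x_{K^c}\|\le4R(\sqrt g+\sqrt\omega),$$
which gives the bound on $\|d\|$. The vector $d$ is supported on $O^c$ and satisfies $\|d\|_\infty\le hn_a$. By Lemma 2.2,
$$|\langle v,d\rangle|\le\|v_{K\setminus O}\|_1\,hn_a+\|v_{K^c}\|\,\|d\|\le hn_a\sqrt{|K|g}+\sqrt\omega\,\|d\|.$$
This proves (4.2). ∎

**Lemma 4.2.** *The mean $y$ in (3.1) satisfies $\|y\|\ge3R/8$, $\|y_{O^c}\|\le R/20$ and*
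$$g(y)\le g-\tfrac13\varepsilon\gamma^2\mathcal E(x)+C\varepsilon h\sqrt\omega\,(\sqrt g+\sqrt\omega)+C\varepsilon^2h^2(g+\omega). \tag{4.3}$$
*In particular, $g(y)\le C(g+\omega)$.*

*Proof.* By (3.4), $\|y\|\ge(4/5-\varepsilon h)\|x\|\ge3R/8$. Also $y_{O^c}=-\varepsilon(Vx^+)_{O^c}$, which has norm at most $3\varepsilon hR\le R/20$.

Put $\mu=1+\varepsilon(S-E_0)\in[4/5,6/5]$ and $\varepsilon'=\varepsilon/\mu$. Then
$$y=\mu\big(x-\varepsilon'(Lx-d)\big),\qquad \varepsilon'\|L\|\le\tfrac12 .$$
The supports of $x$ and $d$ are disjoint, so $\langle x,d\rangle=0$. Since $\|Lx\|^2\le\|L\|\langle x,Lx\rangle$, we obtain
$$\frac{\|y\|^2}{\mu^2}\le\|x\|^2-2\varepsilon'\langle x,Lx\rangle+2\varepsilon'^2\|Lx\|^2+2\varepsilon'^2\|d\|^2\le Q\|x\|^2,$$
where
$$Q:=1-\varepsilon'\mathcal E(x)+2\varepsilon'^2\frac{\|d\|^2}{\|x\|^2}\ge\frac12.$$
On the other hand $Lv=0$, so
$$\frac{\langle v,y\rangle^2}{\mu^2}\ge\langle v,x\rangle^2-2\varepsilon'\|x\|\,|\langle v,d\rangle|.$$
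Using $2-Q\le1/Q\le2$, we get
$$1-g(y)\ge(1-g)\Big(1+\varepsilon'\mathcal E(x)-2\varepsilon'^2\frac{\|d\|^2}{\|x\|^2}\Big)-4\varepsilon'\frac{|\langle v,d\rangle|}{\|x\|}.$$
Now $1-g\ge\gamma^2/2$, $5\varepsilon/6\le\varepsilon'\le5\varepsilon/4$ and $\|x\|\ge R/2$. Inserting (4.2) gives (4.3). ∎

### 4.2. Fluctuation estimates

We use the following standard bound. If $Y$ is centred and $|Y|\le1$, then
$$\log\mathbb Ee^Y\le\mathbb EY^2. \tag{4.4}$$

The next lemma shows that rounding costs nothing at sites that were already occupied.

**Lemma 4.3.** *If $z\ne0$, then*
$$\mathbb E\big[e^{\lambda F(x')}\,\big|\,z\big]\le\exp\Big\{\lambda\Big(g(z)+b(x)+2\sum_{i\notin O}b_i|w_i|\Big)\Big\}.$$

*Proof.* Let $\alpha=\alpha(w)$, so that $|\alpha|\le1/R$, and note that $g(w)=g(z)$. Put
$$\xi=x'-w,\qquad B_i=\mathbf 1_{\{x_i'\ne0\}},\qquad p_i=\min(1,|w_i|).$$
Given $z$, the $B_i$ are independent Bernoulli variables with means $p_i$, and $\xi_i=\operatorname{sgn}(w_i)(B_i-p_i)$. By (2.3),
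$$F(x')\le g(z)+b(x)+\sum_iY_i,$$
where
$$Y_i=-2\alpha(v_i-\alpha w_i)\xi_i+\alpha^2\xi_i^2+b_i\big(B_i-\mathbf 1_O(i)\big).$$
We claim that
$$\lambda^{-1}\log\mathbb E[e^{\lambda Y_i}\mid z]\le b_i\big(p_i(1-p_i)+p_i-\mathbf 1_O(i)\big). \tag{4.5}$$

If $p_i=1$, this is an equality. Suppose $p_i<1$. From
$$(B_i-p_i)^2=p_i(1-p_i)+(1-2p_i)(B_i-p_i)$$
we obtain
$$Y_i=\alpha^2p_i(1-p_i)+b_i\big(p_i-\mathbf 1_O(i)\big)+\chi_i(B_i-p_i),$$
where $\chi_i$ is determined by $z$ and satisfies
$$|\chi_i|\le\frac{2|v_i|}R+\frac3{R^2}+b_i\le\frac{3|v_i|}R+\frac{23}{R^2}.$$
Since $\lambda\le R/1100$, we have $\lambda|\chi_i|\le1$ and
$$\alpha^2+\lambda\chi_i^2\le\frac{2+18\lambda v_i^2}{R^2}\le b_i.$$
Hence (4.4) gives (4.5).

For $i\in O$, the right side of (4.5) equals $-b_i(1-p_i)^2\le0$. For $i\notin O$, it is at most $2b_i|w_i|$. Independence completes the proof. ∎

For the spawning step, define
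$$\ell(\zeta):=-2\alpha(y)\langle v-\alpha(y)y,\zeta\rangle,\qquad \phi:=\min\Big(\frac{\|\zeta\|}R,\frac{\|\zeta\|^2}{R^2}\Big),\qquad J:=\sum_{i\notin O}b_i|z_i|.$$
By Lemmas 2.2 and 4.2, the linear form $\ell$ has norm at most $6\sqrt{g(y)}/R$.

**Lemma 4.4.** *If $C_0$ is large enough, then*
$$\log\mathbb E\,e^{\lambda(\ell(\zeta)+520\phi+8J)}\le C\lambda\Big(\varepsilon^2h^2+\frac{\varepsilon h}{n_a}\Big)(g+\omega).$$

*Proof.* By Hölder's inequality it suffices to treat the three terms separately, each multiplied by $3$.

*The linear term.* The variables $3\lambda\ell(Z_r-\mathbb EZ_r)$ are independent, centred and bounded by $36\varepsilon h/n_a\le1$. By (4.4), (3.2) and Lemma 4.2,
$$\log\mathbb Ee^{3\lambda\ell(\zeta)}\le C\lambda^2\varepsilon^2h^2\,\frac{g(y)}R\le C\lambda\varepsilon^2h^2(g+\omega).$$

*The newly occupied sites.* We have $J\le\sum_rJ_r$, where the variables $J_r=\sum_{i\notin O}b_i|Z_r(i)|$ are independent and
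$$0\le24\lambda J_r\le480(\lambda+\lambda^2)/R^2\le1.$$
Since $e^a\le1+2a$ on $[0,1]$, identity (3.3) gives
$$\log\mathbb Ee^{24\lambda J}\le48\lambda\varepsilon\sum_{i\notin O}b_i\sum_j|V_{ij}||x_j^+|\le\frac{C\lambda\varepsilon h}{R^2}\Big(\|x^+\|_1+\lambda\|v_{O^c}\|^2\|x\|\Big).$$
By (4.1) and Lemma 2.2, this is at most $C\lambda\varepsilon h(g+\omega)/n_a$.

*The quadratic term.* Let $\mathbf e$ be a standard exponential variable. By (3.2) and Lemma A.1, $\|\zeta\|$ is stochastically dominated by
$$C\varepsilon h\big(\sqrt{\|x\|_1}+\sqrt{R\mathbf e}+\mathbf e\big).$$
The increasing function $\psi(a)=\min(a,a^2)$ satisfies $\psi(a_1+a_2)\le4(a_1^2+a_2)$. So $\phi$ is stochastically dominated by
$$C\varepsilon^2h^2\,\frac{\|x\|_1}{R^2}+C\varepsilon h\,\frac{\mathbf e}R .$$
We have $\log\mathbb Ee^{a\mathbf e}\le2a$ for $0\le a\le1/2$, and $\lambda\varepsilon h/R=\varepsilon h/n_a\le C_0^{-2}$. For large $C_0$, it follows from (4.1) that
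$$\log\mathbb Ee^{1560\lambda\phi}\le C\lambda\varepsilon^2h^2(g+\omega)+C\varepsilon h/n_a.$$
The last term is at most $C\lambda\omega\,\varepsilon h/n_a$, because $\lambda\omega\ge1$. ∎

### 4.3. $L^p$ and lifetime estimates

**Lemma 4.5.** *If $C_0$ is large enough, there are absolute constants $c_1\in(0,1)$ and $C_1$ such that*
$$\lambda^{-1}\log\mathbb Ee^{\lambda U(x')}\le U(x)-\tfrac14\varepsilon\gamma^2\mathcal E(x)+C\delta\eta^2\le(1-c_1\delta)U(x)+C_1\delta\eta^2. \tag{4.6}$$

*Proof.* We first show that
$$\mathbb E\big[e^{\lambda U(x')}\,\big|\,z\big]\le\exp\big\{\lambda\big(g(y)+b(x)+\ell(\zeta)+520\phi+8J\big)\big\}. \tag{4.7}$$

Suppose that $\|\zeta\|>R/20$. Then $\phi\ge\|\zeta\|/(20R)\ge1/400$, while $|\ell(\zeta)|\le6\|\zeta\|/R\le120\phi$. Hence $\ell(\zeta)+520\phi\ge1\ge U(x')$, and (4.7) holds.

Suppose now that $\|\zeta\|\le R/20$. By Lemma 4.2, $\|z\|\ge R/4$ and $\|z_{O^c}\|\le R/10$. Thus
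$$|w_i|\le4|z_i|\ \text{ for all }i,\qquad \|w_{O^c}\|\le\tfrac25\|w\|.$$
Since $b(x)<1$, we have $|O|\le R^2/20$. Rounding changes only entries of modulus less than $1$, so
$$\|x'\|^2\ge\|w\|^2-|O|-\|w_{O^c}\|^2\ge R^2/4.$$
If $F(x')<1$, then also
$$\|x'\|^2\le\|w\|^2+|O(x')|\le9R^2.$$
So $x'$ can lie outside $\mathcal G$ only if $F(x')\ge1-\gamma^2/2$. Therefore $U(x')\le F(x')$. Moreover, (2.3) and $\|y\|\ge3R/8$ give $g(z)\le g(y)+\ell(\zeta)+8\phi$. Now (4.7) follows from Lemma 4.3.

Taking expectations in (4.7) and using Lemmas 4.2 and 4.4, we bound the left side of (4.6) by
$$U(x)-\tfrac13\varepsilon\gamma^2\mathcal E(x)+C\varepsilon h\sqrt\omega\,(\sqrt g+\sqrt\omega)+C\Big(\varepsilon^2h^2+\frac{\varepsilon h}{n_a}\Big)(g+\omega).$$
Since $\varepsilon h=\kappa\delta$, the third term is at most $\delta g/24+C\delta\kappa^2\omega$. By (3.4), the fourth is at most $(2C/C_0)\,\delta(g+\omega)$, which is at most $\delta(g+\omega)/24$ for large $C_0$. By (2.2), $\delta g\le\varepsilon\gamma^2\mathcal E(x)$. Together with $\kappa^2\omega\le\eta^2$, this proves the first inequality in (4.6). The second follows from (2.2) and the last bound in (4.1). ∎

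*Proof of Theorem 3.3.* Write $U_t=U(X_t)$. By (3.5) and (3.6), for large $C_0$,
$$F(X_0)\le1-\gamma^2+\gamma^2/8+20\omega\le1-3\gamma^2/4.$$
In particular $X_0\in\mathcal G$. The bound (3.9) follows from (4.1) and $\|x\|_1\le\|x\|^2$.

Let $m_t=\mathbb E[e^{\lambda U_t};\,t<\vartheta]$. By (4.6) and Jensen's inequality,
$$m_{t+1}\le e^{C_1\lambda\delta\eta^2}\,m_t^{1-c_1\delta}.$$
Iterating gives
$$m_t\le\exp\big\{\lambda\big(e^{-c_1\delta t}+C_1\eta^2/c_1\big)\big\}.$$
Since $g\le U$ on $\mathcal G$, Markov's inequality yields (3.8).

For (3.7) we use the drift argument of Hajek [16]. On $\{t<\vartheta\}$, by (4.6), the conditional mean increment of $e^{\lambda U_t}$ is nonpositive if $c_1U_t\ge C_1\eta^2$. Otherwise it is at most
$$e^{\lambda C_1\eta^2/c_1}\big(e^{\lambda\delta C_1\eta^2}-1\big)\le\delta\,e^{C\lambda\eta^2}\le\delta\,e^{\lambda/4}.$$
Here we used $\delta\le1$, and then (3.5) with $C_0$ large. This is the last requirement on $C_0$. Consequently
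$$\mathbb E\,e^{\lambda U_{t\wedge\vartheta}}\le(1+\delta t)\,e^{\lambda(1-3\gamma^2/4)}.$$
As $U_\vartheta=1-\gamma^2/2$, this proves (3.7).

Finally, let $t\le T_*$. Integrating (3.8) bounds the $L^p$ norm of $\sqrt{g(X_t)}\,\mathbf 1_{\{t<\vartheta\}}$ by
$$e^{-c\delta t}+C\eta+C\sqrt{p\tau}.$$
On $\{\vartheta\le t\}$ we use $g\le1$, together with
$$\mathbb P(\vartheta\le t)^{1/p}\le2e^{-\lambda\gamma^2/(8p)}\le C\sqrt{p\tau/\gamma^2}.$$
Since $\tau\le\tau/\gamma^2\le\kappa\omega\le\eta^2$, we obtain (3.10). ∎

## 5. Estimation of the Ground-State Energy

### 5.1. The projected energy

The usual estimator of $E_0$ is $(HX_t)(o)/X_t(o)$, where $o$ is the reference site. The following bound shows that Theorem 3.3 controls its error to order $\eta$.

**Proposition 5.1.** *If $|v_o|\ge\gamma$ and $g(x)\le\gamma^2/16$, then*
$$\Big|\frac{(Hx)_o}{x_o}-E_0\Big|\le\frac{4h}{\gamma^2}\sqrt{g(x)}.$$

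*Proof.* We have $|x_o|/\|x\|\ge\gamma\sqrt{1-g(x)}-\sqrt{g(x)}\ge\gamma/2$. Since $Le_o\perp v$,
$$|(Lx)_o|\le\|Le_o\|\,\|x\|\sqrt{g(x)}.$$
The eigenvalue equation at $o$ gives $|H_{oo}-E_0|\le h/\gamma$. Hence $\|Le_o\|\le2h/\gamma$, and the claim follows. ∎

### 5.2. The variational energy

The Rayleigh quotient $E_0+\mathcal E(X_t)$ is an upper bound for $E_0$. After time averaging, its error has the smaller order $\eta^2$.

**Proposition 5.2.** *Under the assumptions of Theorem 3.3, for all $t_0\ge0$ and $T\ge1/\delta$,*
$$\mathbb E\Big[\frac1T\sum_{t=t_0}^{t_0+T-1}\mathcal E(X_t)\,\mathbf 1_{\{t<\vartheta\}}\Big]\le C\Delta\big(\eta^2+e^{-c\delta t_0}\big).$$

*Proof.* Let $u_t=\mathbb E[U_t;\,t<\vartheta]\ge0$. By Jensen's inequality, the second bound in (4.6) gives $u_{t_0}\le e^{-c\delta t_0}+C\eta^2$. The first bound gives
$$\tfrac14\varepsilon\gamma^2\,\mathbb E[\mathcal E(X_t);\,t<\vartheta]\le u_t-u_{t+1}+C\delta\eta^2.$$
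Sum over $t$ and use $\delta=\varepsilon\gamma^2\Delta$. ∎

For bounded $\kappa$ and $\|v\|_1$, with $N$ walkers as in Corollary 3.4, the two estimators thus have errors $O(N^{-1/2})$ and $O(N^{-1})$. These bounds include the initiator bias and the bias due to population control.

## 6. Discussion

We have shown that the initiator rule replaces the sign problem by a sparsity requirement on the ground state. Up to polynomial factors, that requirement is shared by every method that stores the state as a list of occupied sites.

The result has three limitations:

- **The threshold.** It must be at least a large constant times $\kappa$, whereas values such as $n_a=3$ are common in practice. Proposition 3.5 shows that some threshold is needed. We do not know the smallest admissible growth of $n_a$ with $\kappa$.
- **The weights.** We treat real weights with small deposits. With integer walkers, spawning between occupied sites creates additional noise that Lemma 4.4 does not cover.
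- **Population control.** The Euclidean norm is kept in a fixed window. We have not shown that a shift rule based only on the number of walkers does this without Step 4.

We have not tried to optimize the constants or the powers of $\kappa$.

## Appendix A. A Concentration Inequality

We use Talagrand's inequality for independent, not necessarily identically distributed, summands, in the form proved by Massart [17]. Applying it to a countable dense family of unit linear forms gives the following statement.

**Lemma A.1.** *Let $Z_r$ be finitely many independent random vectors in a Euclidean space, with $\|Z_r\|\le a$. Put*
$$\zeta=\sum_r(Z_r-\mathbb EZ_r),\qquad \sigma^2=\sup_{\|f\|\le1}\sum_r\operatorname{Var}\langle f,Z_r\rangle.$$
*Then, for an absolute constant $C$ and every $u>0$,*
$$\mathbb P\big(\|\zeta\|>2\,\mathbb E\|\zeta\|+C\sigma\sqrt u+Cau\big)\le e^{-u}.$$
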